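\documentclass[12pt,oneside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathbb{M}}
\newcommand{\define}{\overset{\mathrm{def}}{=}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The dimension of a Lie nilpotent subalgebra]{A short proof of the
dimension bound for Lie nilpotent subalgebras of $\boldsymbol{\M_n(F)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie nilpotent, matrix algebra, generating subspace, Schur's theorem}
\subjclass[2020]{Primary 16S50, 16U80; secondary 16R40}

\begin{abstract}
Szigeti, van den Berg, van Wyk and Ziembowski proved that, over any field $F$,
a subalgebra $R$ of $\M_n(F)$ that is Lie nilpotent of index $m$ has dimension
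at most $M(m+1,n)$, the largest value of $1+\sum_{i<j}k_ik_j$ for nonnegative
integers $k_1,\ldots,k_{m+1}$ with sum $n$. We give a proof of about one page
that uses only elementary linear algebra. It rests on an observation valid for
every matrix algebra $R$: if $U$ is a smallest subspace generating the
$R$-module $F^n$, then each element of $R$ that maps $U$ into itself acts on
$U$ as a scalar. No extension of the field, decomposition into local algebras,
Jacobson radical or triangularization of $R$ is required.
\end{abstract}

\maketitle

\section*{Contents}

\begin{enumerate}
\item[1.] Introduction
\item[2.] Preliminaries
\item[3.] Subalgebras of $\M_n(F)$
\item[4.] Lie nilpotent subalgebras of $\M_n(F)$: the main theorem
\item[5.] The function $M(\ell,n)$
\item[6.] Two illustrative examples
\item[7.] On an open question
\end{enumerate}

\section{Introduction}

A theorem of Schur \cite{Sc05}, dating from 1905, bounds the dimension of a
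commutative algebra of complex $n\times n$ matrices by
$\lfloor n^2/4\rfloor+1$. Jacobson \cite{Ja44} removed the restriction on the
field. Among the later proofs are the inductive one of Mirzakhani \cite{Mi98}
and the module theoretic one of Gustafson \cite{Gu76}, and Cowsik \cite{Co93}
carried the result over to commutative artinian rings.

The algebras attaining Schur's bound have a natural generalization. Let $m$
and $n$ be positive integers, and let $k_1,\ldots,k_{m+1}$ be nonnegative
integers with sum $n$. Divide the rows and columns of $n\times n$ matrices over
a field $F$ into consecutive groups of these sizes, and let $J$ be the space of
strictly block upper triangular matrices. The algebra $FI_n+J$ is said to be of
\emph{type} $(k_1,\ldots,k_{m+1})$. Its dimension is $1+\sum_{i<j}k_ik_j$.

Write $[x,y]=xy-yx$ and
\[
[x_0,x_1,\ldots,x_m]^{\ast}\define[\ldots[[x_0,x_1],x_2],\ldots,x_m].
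\]
A ring in which this expression always vanishes is \emph{Lie nilpotent of index
$m$}. The algebra $FI_n+J$ is such a ring, because scalar summands do not
affect commutators and $J^{m+1}=0$. Hence, if we put
\begin{equation}\label{eq:M}
M(\ell,n)\define\max\Bigl\{1+\sum_{1\leqslant i<j\leqslant\ell}k_ik_j\;:\;
k_i\in\mathbb{Z},\ k_i\geqslant0,\ \sum_{i=1}^{\ell}k_i=n\Bigr\},
\end{equation}
then $\M_n(F)$ has a subalgebra of dimension $M(m+1,n)$ that is Lie nilpotent
of index $m$. (The expression being maximized can also be written as
$\frac12(n^2-\sum_ik_i^2)+1$.) Szigeti and van Wyk \cite{SvW15} conjectured
that no larger dimension occurs, and this was confirmed by Szigeti, van den
Berg, van Wyk and Ziembowski.

\begin{theorem}[\cite{SBWZ19}]\label{thm:main}
Let $F$ be a field and let $m,n\geqslant1$. Every $F$-subalgebra $R$ of
$\M_n(F)$ that is Lie nilpotent of index $m$ satisfies
\[
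\dim_FR\leqslant M(m+1,n).
\]
\end{theorem}

The only earlier proof known to us is that of \cite{SBWZ19}. It passes to the
algebraic closure of $F$, splits $R$ into local algebras by means of central
idempotents, triangularizes each of these, and analyses it along a recursively
defined chain of subalgebras, radicals and complements. The resulting bounds
are combined using the monotonicity and superadditivity of $M$. A related
estimate is due to Cagliero and Rojas \cite{CR14}: in characteristic zero, an
$m$-step nilpotent Lie algebra of nilpotent $n\times n$ matrices has dimension
at most $mn^2/(2m+2)$. In the commutative case, the recent refinement of
Schur's bound by Shchastnyi \cite{Sh26} is proved without extending the field,
though still through local algebras.

Our purpose is to prove Theorem~\ref{thm:main} directly, without any of these
reductions. We keep two ideas from earlier work. The first is to bound the
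dimension of $R$ by restricting its elements to a subspace $U$ that generates
the module $V=F^n$. This comes from Gustafson \cite{Gu76}, and is used in
\cite[Theorem 17]{SBWZ19}. The second is the commutator calculation in
Lemma~\ref{lem:nil}(a) below, which is that of \cite[Proposition 23]{SBWZ19}.

The difference lies in the choice of $U$. In \cite{SBWZ19} it is a complement
of $VJ(R)$, where $J(R)$ is the radical, and the count requires
$R=FI_n+J(R)$. The reductions serve to bring this about. We take instead a
generating subspace of least dimension, and Lemma~\ref{lem:scalar} then
supplies what is needed for an arbitrary algebra over an arbitrary field. The
same lemma shows that the annihilator of $U$ in a Lie nilpotent algebra acts
faithfully on $V/U$, which removes the recursion.

The whole proof is in Sections 3 and 4, and it uses no result from the
literature. The remaining sections are not needed for it. Section 5 evaluates
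$M(\ell,n)$, Section 6 follows the argument through two examples, and Section 7
shows that dimension cannot be replaced by length.

\section{Preliminaries}

Subalgebras of $\M_n(F)$ are taken to contain $I_n$. This costs nothing in
Theorem~\ref{thm:main}, since $R$ and $FI_n+R$ have the same commutators.

Matrices act on the right of the space $V=F^n$ of row vectors. Products of
subspaces are linear spans. Thus, for subspaces $X\subseteq V$ and
$S\subseteq\M_n(F)$, the space $XS$ is spanned by the vectors $xs$ with
$x\in X$ and $s\in S$, and $S^i$ is spanned by the products of $i$ elements of
$S$.

\section{Subalgebras of $\M_n(F)$}

Let $R$ be any $F$-subalgebra of $\M_n(F)$. Since $VR=V$, we may choose a
subspace $U$ of $V$ of least dimension such that
\[
UR=V.
\]
Its annihilator
\[
A\define\{a\in R:Ua=0\}
\]
is a right ideal of $R$. We keep this notation in Section 4.

\begin{lemma}\label{lem:scalar}
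If $r\in R$ and $Ur\subseteq U$, then $r$ acts on $U$ as multiplication by an
element of $F$.
\end{lemma}

\begin{proof}
Suppose that $ur\notin Fu$ for some $u\in U$. Choose a hyperplane $H$ of $U$
that contains $u$ but not $ur$. The submodule $HR$ contains $H$ and $ur$, so it
contains $U$. Hence $HR=V$, contrary to the choice of $U$.

Thus every nonzero vector of $U$ is an eigenvector of $r$. The eigenvalues all
agree, since the sum of two eigenvectors with different eigenvalues is not an
eigenvector.
\end{proof}

\begin{corollary}\label{cor:count}
If $k=\dim_FU$, then $\dim_FR\leqslant1+k(n-k)+\dim_FA$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:scalar}, the linear map
\[
R\longrightarrow\Hom_F(U,V/U),\qquad r\longmapsto(u\mapsto ur+U),
\]
has kernel $FI_n+A$. Its target has dimension $k(n-k)$.
\end{proof}

\section{Lie nilpotent subalgebras of $\M_n(F)$: the main theorem}

Since $UA=0$, each element of $A$ induces a linear operator on $V/U$.

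\begin{lemma}\label{lem:nil}
Suppose that $R$ is Lie nilpotent of index $m$. Then:
\begin{enumerate}
\item[(a)] $A^m=0$;
\item[(b)] $A$ acts faithfully on $V/U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $u\in U$, $x\in R$ and $a\in A$ we have $u[x,a]=uxa$, because $ua=0$.
Applying this $m$ times gives
\[
0=u[r,a_1,\ldots,a_m]^{\ast}=ura_1\cdots a_m
\]
for all $r\in R$ and $a_1,\ldots,a_m\in A$. The vectors $ur$ span $V$, so
$a_1\cdots a_m=0$.

(b) Let $a\in A$ satisfy $Va\subseteq U$, and let $r\in R$. Then
$Ura\subseteq U$, so $ra$ acts on $U$ as a scalar by Lemma~\ref{lem:scalar}.
This scalar is zero, because
\[
(ra)^m=r(ar)^{m-1}a\in rA^m=0.
\]
As $r$ is arbitrary, $Va=URa=0$, that is, $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $W_0=V/U$ and $W_i=W_0A^i$ for $1\leqslant i\leqslant m$. By
Lemma~\ref{lem:nil}(a),
\[
W_0\supseteq W_1\supseteq\cdots\supseteq W_m=0.
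\]
Let $k_i=\dim_F(W_{i-1}/W_i)$ for $1\leqslant i\leqslant m$, and let
$k_{m+1}=\dim_FU$. These nonnegative integers have sum $n$.

Every element of $A$ maps $W_{i-1}$ into $W_i$. In a basis of $V/U$ adapted to
the chain, its matrix is therefore strictly block upper triangular, with
diagonal blocks of sizes $k_1,\ldots,k_m$. By Lemma~\ref{lem:nil}(b) this
matrix determines the element, so
\[
\dim_FA\leqslant\sum_{1\leqslant i<j\leqslant m}k_ik_j.
\]
Corollary~\ref{cor:count} now yields
\begin{align*}
\dim_FR&\leqslant1+k_{m+1}(k_1+\cdots+k_m)
   +\sum_{1\leqslant i<j\leqslant m}k_ik_j\\
&=1+\sum_{1\leqslant i<j\leqslant m+1}k_ik_j\\
&\leqslant M(m+1,n)\quad\text{[by \eqref{eq:M}].}\qedhere
\end{align*}
\end{proof}

\begin{remark}
(a) If $R$ is commutative, then $VA=URA=UAR=0$. In this case
Corollary~\ref{cor:count} already gives the theorem of Schur and Jacobson.

(b) Lie nilpotence was used only to obtain $A^m=0$. The same calculation works
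for any identity $x_0x_1\cdots x_m=g(x_0,\ldots,x_m)$ in which every monomial
of $g$ begins with one of $x_1,\ldots,x_m$. So the bound $M(m+1,n)$ holds for
every subalgebra of $\M_n(F)$ that contains $I_n$ and satisfies such an
identity. Compare \cite[Remark 25]{SBWZ19}, which concerns upper triangular
matrices with constant diagonal.
\end{remark}

\section{The function $M(\ell,n)$}

For completeness we recover the explicit value found in
\cite[Theorem 31]{SBWZ19}, by the same balancing argument.

\begin{proposition}
Let $\ell,n\geqslant1$ and write $n=q\ell+s$ with integers $q\geqslant0$ and
$0\leqslant s<\ell$. Then
\[
M(\ell,n)=\tfrac12\bigl(n^2-(\ell-s)q^2-s(q+1)^2\bigr)+1.
\]
\end{proposition}

\begin{proof}
The maximum in \eqref{eq:M} occurs where $\sum_ik_i^2$ is least. If
$k_i\geqslant k_j+2$, then replacing $k_i,k_j$ by $k_i-1,k_j+1$ lowers this sum
by $2(k_i-k_j-1)>0$. At the maximum, therefore, any two of the $k_i$ differ by
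at most $1$. So $s$ of them equal $q+1$ and the others equal $q$.
\end{proof}

\section{Two illustrative examples}

First let $R=FI_n+J$ be of type $(d_1,\ldots,d_{m+1})$, with every $d_i$
positive. A generating subspace maps onto $V/VJ$ and so has dimension at least
$d_1$. We may thus take $U$ to be the span of the first $d_1$ coordinate
vectors. The map in Corollary~\ref{cor:count} reads off the first block row to
the right of the diagonal block. The right ideal $A$ consists of the matrices
in $J$ whose first block row is zero, and its action on $V/U$ is obtained by
deleting the first block row and column. Both Corollary~\ref{cor:count} and the
estimate for $\dim_FA$ hold with equality.

Next let $R$ be the algebra of all diagonal matrices, with $n\geqslant2$. Its
radical is zero, so the only complement of $VJ(R)$ is $V$, for which the
conclusion of Lemma~\ref{lem:scalar} is false. A smallest generating subspace,
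however, is the line $U=F(1,1,\ldots,1)$. Only scalar matrices in $R$ preserve
it, $A=0$, and Corollary~\ref{cor:count} gives the exact bound
$\dim_FR\leqslant n$. Here one vector generates all $n$ local summands at once,
which illustrates why the proof has no need to separate them.

\section{On an open question}

The proof makes essential use of linear algebra over $F$. Question (3) of
\cite[Section 9]{SBWZ19} asks whether the field can be dispensed with: does
\[
\operatorname{length}R_R\leqslant M(m+1,\operatorname{length}V_R)
\]
hold for each faithful module $V$ of finite length over a two-sided artinian
ring $R$ that is Lie nilpotent of index $m$? For $m=1$ this is the theorem of
\cite{Co93}. For $m=2$ it fails.

Let $K=\mathbb{Q}(t)$, with derivative $x\mapsto x'$, and let $V=K\oplus K$.
For $f,g,h\in K$ let $\langle f,g,h\rangle$ be the additive map
\[
(x,y)\longmapsto(fx,\;fy+gx+hx'),
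\]
written on the right. Distinct triples give distinct maps, and
\[
\langle f,g,h\rangle\langle f_1,g_1,h_1\rangle
=\langle ff_1,\;gf_1+fg_1+f'h_1,\;hf_1+fh_1\rangle.
\]
These maps therefore form a ring $R$ acting faithfully on $V$. The commutator
of the two elements above is $\langle0,f'h_1-hf_1',0\rangle$, which is central
by the same formula. Hence $R$ is Lie nilpotent of index $2$. In the chain of
ideals
\[
0\subset\langle0,K,0\rangle\subset\langle0,K,K\rangle\subset R,
\]
each factor is a copy of $K$ on which $\langle f,g,h\rangle$ acts, from either
side, as multiplication by $f$. So $R$ has length $3$ on both sides. Likewise
$0\subset0\oplus K\subset V$ is a composition series of $V_R$, which thus has
length $2$. But $M(3,2)=2<3$.

\end{document}
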